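\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dW}{d_{\mathcal{W}}}
\newcommand{\sd}{\hat d_I}
\newcommand{\define}[1]{\textbf{\boldmath #1}}
\DeclareMathOperator{\im}{im}

\title{A Direct Proof of $\ell^p$-Stability for Merge Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona, Curry, Lam, and Lesnick \cite{CCLL} proved that their $p$-presentation distance is the largest $\ell^p$-stable metric on merge trees, and that it dominates the $p$-Wasserstein distance between barcodes. The last assertion carries the difficulty. It was deduced from a theorem on persistence modules, which is proved by following a barcode along a homotopy. We prove it by writing down one matching, the same for every $p\in[1,\infty]$. Births are controlled by the effect of sorting two numbers, and deaths by the fact that adding an edge to a graph lowers the number of components by at most one. No matrix reduction, interpolation, or earlier stability theorem is used. We include short proofs of the other main results of \cite{CCLL}.
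\end{abstract}

\section{Introduction}

\subsection{Overview}

The \emph{merge tree} $M_f$ of a function $f\colon X\to\R$ records how the components of $f^{-1}(-\infty,t]$ appear and join as $t$ grows. Cutting a merge tree $M$ into branches by the \emph{elder rule} produces its \emph{barcode} $\B(M)$. Barcodes are compared by the $p$-Wasserstein distances $\dW^p$, and merge trees by the interleaving distance $d_I$ of Morozov, Beketayev, and Weber \cite{MBW}, which is the counterpart of $\dW^\infty$. To obtain a counterpart for every $p$, Cardona, Curry, Lam, and Lesnick \cite{CCLL} defined the \emph{$p$-presentation distance} $d_I^p$, building on work of Bjerkevik and Lesnick \cite{BL}.

Their main theorem concerns a finite, connected, regular cell complex $X$. A function $f\colon X\to\R$ is \emph{monotone} if it is constant on each open cell and $f(\sigma)\le f(\sigma')$ whenever $\sigma$ is a face of $\sigma'$. We write $\|f\|_p$ for the $\ell^p$-norm of its vector of values, which has one entry per cell.

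\begin{theorem}[$\ell^p$-stability \cite{CCLL}]\label{thm:main}
Let $p\in[1,\infty]$.
\begin{itemize}
\item[(i)] If $f,g\colon X\to\R$ are monotone, then $d_I^p(M_f,M_g)\le\|f-g\|_p$.
\item[(ii)] If $M$ and $N$ are merge trees, then $\dW^p(\B(M),\B(N))\le d_I^p(M,N)$.
\end{itemize}
\end{theorem}

It has two companions. Below, a \emph{distance} is a pseudometric on isomorphism classes of merge trees.

\begin{theorem}[Universality \cite{CCLL}]\label{thm:universal}
For $p\in[1,\infty]$, the distance $d_I^p$ is a metric, and $d\le d_I^p$ for every distance $d$ with the property in Theorem~\ref{thm:main}\,(i).
\end{theorem}

\begin{theorem}[\cite{CCLL}]\label{thm:infty}
$d_I^\infty=d_I$.
\end{theorem}

A presentation of a merge tree amounts to a monotone function on a graph. Theorem~\ref{thm:main}\,(i) and the maximality of $d_I^p$ follow formally from this observation. What needs an argument is Theorem~\ref{thm:main}\,(ii): given monotone functions $f$ and $g$ on a graph, one must match their bars at cost at most $\|f-g\|_p$. The obstacle is that the elder rule pairs vertices with edges differently for $f$ and for $g$. Matching bars by the vertex that creates them fails, and so does matching them by the edge that ends them (Example~\ref{ex:naive}).

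Our solution is to run the elder rule for $f$ while \emph{naming each component after the vertex that is eldest for $g$}, and then to match bars with equal names. Under this matching, the change in the births is bounded by the change in the vertex values, and the change in the deaths by the change in the edge values. Each bound takes a few lines; see Lemmas~\ref{lem:births} and~\ref{lem:deaths}. This argument is our contribution. The rest of the paper supplies the definitions and completes the proofs of all three theorems from them.

\subsection{Other proofs of stability}

In \cite{CCLL}, Theorem~\ref{thm:main}\,(ii) is obtained by passing to persistence modules and quoting the equality of the presentation and Wasserstein distances for such modules \cite{BL}. The shortest earlier route we know goes instead through the cellular stability theorem of Skraba and Turner \cite{ST}. Both of these results are proved by the vineyard method of Cohen-Steiner, Edelsbrunner, and Morozov \cite{CEM}. One shows that the persistence pairing depends only on the order of the cells, cuts the segment from $f$ to $g$ wherever that order changes, matches barcodes across each piece, and sums the estimates. The number of pieces can be quadratic in the number of cells, even for a graph. The proof below has no intermediate functions or barcodes: it makes one pass through the edges for $f$ and one for $g$. It is written for degree $0$, which is all that Theorem~\ref{thm:main} involves, whereas \cite{BL,ST} apply in every degree.

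Several ingredients have precedents. Skraba, Thoppe, and Yogeshwaran \cite{STY} proved $\ell^p$-stability for the multiset of deaths and, separately, for the multiset of births. That does not match bars, for which one bijection must serve both endpoints. Handling the two endpoints separately is also familiar from the induced matchings of Bauer and Lesnick \cite{BaL} and from work on algebraic Wasserstein distances \cite{AGRS}. The two-point inequality in Lemma~\ref{lem:births} and the integral formula in Lemma~\ref{lem:deaths} are classical tools for proving that rearrangements do not increase $L^p$-distances; see \cite{CZR} and \cite[Theorem~3.5]{LL}. For the elder rule itself, see \cite{Curry,EH}.

Our arguments for Theorem~\ref{thm:main}\,(i) and for maximality are those of \cite{CCLL}, phrased in terms of graphs. For Theorem~\ref{thm:infty}, we replace the block matrices of \cite{CCLL} by the labeling construction of Gasparovic et al.\ \cite{GMOTWW}, in a form that also appears in \cite{PGPR}. Another proof of universality for $d_I$ is given in \cite{BBF}.

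\section{Merge trees}

\begin{definition}
A \define{merge tree} is a functor $M$ from the poset $\R$ to finite sets such that $M(t)$ is empty for all sufficiently negative $t$, is a singleton for all sufficiently large $t$, and, for some finite set $\tau\subset\R$, the map $M(s\le t)$ is bijective whenever $(s,t]\cap\tau=\emptyset$.
\end{definition}

A monotone function $f$ has the merge tree $M_f(t)=\pi_0(f^{-1}(-\infty,t])$.

A \define{point} of $M$ of \define{height} $t$ is an element of $M(t)$. We call $y$ an \define{ancestor} of $x$, and write $x\preceq y$, if one of the maps $M(s\le t)$ sends $x$ to $y$. Any two points $x,y$ have a least common ancestor, whose height we denote by $\ell_M(x,y)$. A family of points \define{generates} $M$ if every point is an ancestor of one of its members. For instance, the finitely many points with heights in $\tau$ generate $M$.

\paragraph*{Barcodes}
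Taking the free vector space on each $M(t)$ gives a persistence module $H_0(M)$, and $\B(M)$ is by definition its barcode. This is a finite multiset of intervals $[b,d)$ with $b<d\le\infty$, and it is the only one satisfying
\begin{equation}\label{eq:rank}
\#\{[b,d)\in\B(M): b\le s,\ t<d\}=|\im M(s\le t)|\qquad\text{for all } s\le t.
\end{equation}
Indeed, both sides equal the rank of $H_0(M)(s\le t)$, and the counts on the left determine the multiplicities by inclusion--exclusion.

\section{Presentations as graphs}\label{sec:graphs}

Let $F_s$ be the merge tree that is empty for $t<s$ and a singleton for $t\ge s$.

\begin{definition}[\cite{CCLL}]
A \define{presentation} of $M$ is a pair of natural transformations
\[
\bigsqcup_{e\in E}F_{f(e)}\rightrightarrows\bigsqcup_{v\in V}F_{f(v)}
\]
with coequalizer isomorphic to $M$, where $V$ and $E$ are finite. Its \define{label vector} is $f\in\R^{V\sqcup E}$. Its \define{matrix} has a $1$ in position $(v,e)$ if either transformation sends the summand $e$ into the summand $v$, and a $0$ otherwise. Presentations with the same matrix are \define{compatible}.
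\end{definition}

A natural transformation $F_{f(e)}\to\bigsqcup_v F_{f(v)}$ is a choice of one $v$ with $f(v)\le f(e)$. So a presentation is a directed graph $(V,E)$, possibly with loops and parallel edges, together with a monotone function $f$. The coequalizer at $t$ is the set of vertices of value at most $t$ modulo the edges of value at most $t$, which is $M_f(t)$. It does not depend on the directions of the edges, and the matrix records exactly the undirected graph.

Compatible presentations are thus given by two monotone functions $f,g$ on one graph. Deleting loops changes neither merge tree and does not increase $\|f-g\|_p$, so we exclude them.

\begin{definition}
A \define{model} of a pair $(M,N)$ is a triple $(G,f,g)$, where $G$ is a finite connected graph without loops and $f,g$ are monotone functions on $G$ with $M_f\cong M$ and $M_g\cong N$.
\end{definition}

\begin{lemma}[cf.\ \cite{GMOTWW}]\label{lem:complete}
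Let $(x_v)_{v\in V}$ be a finite family generating $M$, with repetitions allowed. On the complete graph with vertex set $V$, put $f(v)=\ell_M(x_v,x_v)$ and $f(uv)=\ell_M(x_u,x_v)$. Then $f$ is monotone and $M_f\cong M$.
\end{lemma}

\begin{proof}
An ancestor of a point is at least as high as the point, so $f$ is monotone. Send each vertex $v$ with $f(v)\le t$ to the ancestor of $x_v$ of height $t$. This map is onto $M(t)$, and distinct vertices $u,v$ have the same image exactly when $f(uv)\le t$. It therefore induces a bijection $M_f(t)\to M(t)$, natural in $t$.
\end{proof}

Any two merge trees have generating families of the same finite size, so every pair has a model.

\section{The presentation metric}

\begin{definition}[\cite{CCLL}]
For $p\in[1,\infty]$, let $\sd^p(M,N)$ be the infimum of the $\ell^p$-distances between the label vectors of compatible presentations of $M$ and $N$. The \define{$p$-presentation distance} is
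\[
d_I^p(M,N)=\inf\sum_{i=1}^{k}\sd^p(Q_{i-1},Q_i),
\]
the infimum being over all finite chains of merge trees $M=Q_0,Q_1,\dots,Q_k=N$.
\end{definition}

By Section~\ref{sec:graphs}, $\sd^p(M,N)$ is the infimum of $\|f-g\|_p$ over the models of $(M,N)$, and is finite. Chains can be reversed and concatenated, so $d_I^p$ is a distance.

\begin{lemma}\label{lem:largest}
If a distance $d$ satisfies $d(M_f,M_g)\le\|f-g\|_p$ for every model $(G,f,g)$, then $d\le d_I^p$.
\end{lemma}

\begin{proof}
The hypothesis says that $d\le\sd^p$. Apply the triangle inequality for $d$ along a chain.
\end{proof}

\subsection{Comparison with the interleaving distance}

An \define{$\epsilon$-interleaving} of $M$ and $N$ consists of maps $\varphi\colon M(t)\to N(t+\epsilon)$ and $\psi\colon N(t)\to M(t+\epsilon)$, natural in $t$, with $x\preceq\psi\varphi x$ and $y\preceq\varphi\psi y$ for all points $x$ of $M$ and $y$ of $N$. The infimum of the $\epsilon>0$ for which one exists is $d_I(M,N)$. Interleavings compose, so $d_I$ satisfies the triangle inequality.

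\begin{proof}[Proof of Theorem~\ref{thm:infty}]
For a model with $\|f-g\|_\infty\le\epsilon$, the inclusions of sublevel sets induce an $\epsilon$-interleaving. Hence $d_I\le d_I^\infty$ by Lemma~\ref{lem:largest}.

Conversely, let $(\varphi,\psi)$ be an $\epsilon$-interleaving. Let $(x_v,y_v)_{v\in V}$ consist of the pairs $(x,\varphi x)$ and $(\psi y,y)$, where $x$ and $y$ run over finite generating families of $M$ and $N$. Lemma~\ref{lem:complete}, applied to $(x_v)$ and to $(y_v)$, gives a model $(G,f,g)$ of $(M,N)$. Every pair satisfies $y_v\preceq\varphi x_v$, so $\varphi$ sends common ancestors of $x_u,x_v$ to common ancestors of $y_u,y_v$. Thus $g\le f+\epsilon$. By symmetry $f\le g+\epsilon$, and so $d_I^\infty(M,N)\le\epsilon$.
\end{proof}

\subsection{Comparison with the Wasserstein distance}

A \define{listing} of a barcode $\B$ is a finite family of pairs $(b_i,d_i)$, with $b_i\in\R$ and $b_i\le d_i\le\infty$, such that the nonempty intervals $[b_i,d_i)$ form the multiset $\B$. The \define{$p$-Wasserstein distance} is
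\begin{equation}\label{eq:W}
\dW^p(\B,\C)=\inf\|(b-b',\,d-d')\|_p,
\end{equation}
where $(b,d)$ and $(b',d')$ range over listings of $\B$ and $\C$ with a common index set, and $\infty-\infty=0$. This is a standard rewording of the definition by partial matchings used in \cite{CCLL}. Appendix~\ref{app} recalls why, and why $\dW^p$ satisfies the triangle inequality.

\paragraph*{The matching}
Fix a model $(G,f,g)$ with $G=(V,E)$, and number the vertices $1,\dots,n$ so that
\[
g(1)\le g(2)\le\dots\le g(n).
\]
\emph{This numbering will be used for both functions.} For $A\subseteq E$, the \define{leader} of a component of the graph $(V,A)$ is its lowest-numbered vertex, and $L(A)$ is the set of leaders. Adding an edge to $A$ creates no leader and removes at most one.

For $h\in\{f,g\}$, carry out the following procedure. Begin with the graph $(V,\emptyset)$, in which each vertex $v$ holds the value $h(v)$. Insert the edges in nondecreasing order of $h$, breaking ties arbitrarily. Whenever an edge $e$ joins two different components, with leaders $u<v$:
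\begin{quote}
exchange the values held by $u$ and $v$ if $u$ holds the larger one, and set $\delta_h(v)=h(e)$.
\end{quote}
Let $\beta_h(v)$ be the value that $v$ holds at the end, and put $\delta_h(1)=\infty$. Since $G$ is connected, each $v\ne1$ ceases to be a leader exactly once, and this happens at time $\delta_h(v)$. Writing $E_h(t)=\{e\in E:h(e)\le t\}$, we therefore have
\begin{equation}\label{eq:leaders}
L(E_h(t))=\{v: t<\delta_h(v)\}.
\end{equation}

\begin{lemma}[Elder rule]\label{lem:elder}
The pairs $(\beta_h(v),\delta_h(v))_{v\in V}$ are a listing of $\B(M_h)$.
\end{lemma}

\begin{proof}
By induction, each leader holds the minimum of $h$ on its component. When an edge $e$ removes the leader $v$, both minima involved are at most $h(e)$ by monotonicity, and $v$ is never touched again. So $\beta_h(v)\le\delta_h(v)$.

Let $s\le t$, and pause once the edges of $E_h(t)$ have been inserted. Later steps only permute the values held by the current leaders. By \eqref{eq:leaders}, the number of $v$ with $\beta_h(v)\le s$ and $t<\delta_h(v)$ is thus the number of components of $(V,E_h(t))$ with minimum at most $s$. This graph is the sublevel set of $h$ at $t$ together with isolated vertices of value greater than $t$. So the number is $|\im M_h(s\le t)|$, as \eqref{eq:rank} requires.
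\end{proof}

\begin{lemma}[Births]\label{lem:births}
For $1<p<\infty$,
\[
\sum_{v\in V}|\beta_f(v)-\beta_g(v)|^p\le\sum_{v\in V}|f(v)-g(v)|^p .
\]
\end{lemma}

\begin{proof}
For $h=g$ no exchange occurs, so $\beta_g(v)=g(v)$. For $h=f$, suppose that $u<v$ exchange their values $x>y$. Since $g(u)\le g(v)$, the numbers $y-g(u)$ and $x-g(v)$ lie between $y-g(v)$ and $x-g(u)$, and the two pairs have the same sum. By convexity,
\[
|y-g(u)|^p+|x-g(v)|^p\le|x-g(u)|^p+|y-g(v)|^p .
\]
So the vector of held values, which starts at $f|_V$ and ends at $\beta_f$, never moves farther from $g|_V$.
\end{proof}

\begin{lemma}[Deaths]\label{lem:deaths}
For $1<p<\infty$,
\[
\sum_{v\ne1}|\delta_f(v)-\delta_g(v)|^p\le\sum_{e\in E}|f(e)-g(e)|^p .
\]
\end{lemma}

\begin{proof}
Adding an edge creates no leader and removes at most one, so for all $A,B\subseteq E$,
\[
|L(A)\setminus L(B)|\le|L(A)\setminus L(A\cup B)|\le|B\setminus A| .
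\]
For $A=E_f(t)$ and $B=E_g(s)$, by \eqref{eq:leaders} this reads
\begin{equation}\label{eq:count}
\#\{v\ne 1:\delta_g(v)\le s,\ t<\delta_f(v)\}\le\#\{e: g(e)\le s,\ t<f(e)\}.
\end{equation}
For real $x$ and $y$, with $z_+=\max(z,0)$, we have
\[
\iint_{y\le s<t<x}p(p-1)(t-s)^{p-2}\,ds\,dt=(x-y)_+^p .
\]
Integrating \eqref{eq:count} against $p(p-1)(t-s)^{p-2}$ over the half-plane $s<t$ therefore gives
\[
\sum_{v\ne1}(\delta_f(v)-\delta_g(v))_+^p\le\sum_{e\in E}(f(e)-g(e))_+^p .
\]
The choice $A=E_g(t)$, $B=E_f(s)$ gives the same inequality with $f$ and $g$ interchanged. Add the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
For any model and $1<p<\infty$, adding the inequalities of Lemmas~\ref{lem:births} and~\ref{lem:deaths} gives
\[
\|(\beta_f-\beta_g,\,\delta_f-\delta_g)\|_p\le\|f-g\|_p .
\]
These vectors do not depend on $p$, so the cases $p=1$ and $p=\infty$ follow by taking limits. By Lemma~\ref{lem:elder}, the left side is at least $\dW^p(\B(M_f),\B(M_g))$. Now apply Lemma~\ref{lem:largest} to the distance $(M,N)\mapsto\dW^p(\B(M),\B(N))$.
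\end{proof}

\begin{example}\label{ex:naive}
Let $G$ have vertices $1,2,3$ and edges $13,23$. With the cells in this order, let
\[
g=(0,1,5;\,10,11),\qquad f=(1,0,5;\,11,10),
\]
so that $\|f-g\|_\infty=1$. Both barcodes are $\{[0,\infty),[1,11),[5,10)\}$. Under the usual elder rule, matching bars created by the same vertex pairs $[0,\infty)$ with $[1,11)$, at infinite cost. Matching bars ended by the same edge pairs $[5,10)$ with $[1,11)$, at cost $4$ for $p=\infty$. Our procedure makes one exchange and returns $\beta_f=\beta_g=(0,1,5)$ and $\delta_f=\delta_g=(\infty,11,10)$.
\end{example}

\section{Stability and universality}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The $1$-skeleton $G$ of $X$ has no loops, because $X$ is regular. The sublevel sets of $f$ and $g$ are subcomplexes, and a complex has the same components as its $1$-skeleton. Hence $(G,f|_G,g|_G)$ is a model of $(M_f,M_g)$, and
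\[
d_I^p(M_f,M_g)\le\sd^p(M_f,M_g)\le\|(f-g)|_G\|_p\le\|f-g\|_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
A graph without loops is a regular cell complex. A distance with the property in Theorem~\ref{thm:main}\,(i) thus satisfies the hypothesis of Lemma~\ref{lem:largest}, and so is at most $d_I^p$.

To see that $d_I^p$ is a metric, suppose $d_I^p(M,N)=0$. Then $d_I(M,N)=0$, since $d_I=d_I^\infty\le d_I^p$. Choose a finite set $\tau$ that serves for both trees, and an $\epsilon$-interleaving $(\varphi,\psi)$ with $2\epsilon$ smaller than every gap in $\tau$. For $t\in\tau$, the map $\psi\varphi=M(t\le t+2\epsilon)$ is bijective, so
\[
N(t\le t+\epsilon)^{-1}\circ\varphi\colon M(t)\to N(t)
\]
is injective. By symmetry $|N(t)|\le|M(t)|$, so it is bijective. These bijections are natural in $t\in\tau$, and each tree is determined up to isomorphism by its restriction to $\tau$. Hence $M\cong N$.
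\end{proof}

\appendix

\section{Supplement on the Wasserstein distance}\label{app}

In \cite{CCLL}, $\dW^p$ is the least cost of a partial matching between the two barcodes. An interval $[b,d)$ is viewed as the point $(b,d)$. A matched interval is compared with its partner, an unmatched one with $(\frac{b+d}{2},\frac{b+d}{2})$, and the cost is the $\ell^p$-norm of all the resulting coordinate differences. Leaving an unbounded interval unmatched has infinite cost.

Adjoining these diagonal points turns a partial matching of finite cost into a pair of listings with the same cost. Conversely, given two listings, match the nonempty intervals that share an index. This costs no more than the listings do, because $(\frac{b+d}{2},\frac{b+d}{2})$ is a nearest point of the diagonal to $(b,d)$ in every $\ell^p$-norm. So the definition agrees with \eqref{eq:W}.

For the triangle inequality, take a pair of listings for $(\B,\C)$ and a pair for $(\C,\mathcal D)$. Appending the same entry $(a,a)$ to both members of a pair does not change its cost. By doing this and reindexing, we can make the two listings of $\C$ identical. The triangle inequality for $\|\cdot\|_p$ then gives the one for $\dW^p$.

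\end{document}
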